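\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\LL}{\mathcal{L}^{1,\infty}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title[The Bases that Characterise the Noncommutative Integral]{Commutants Modulo Ideals and the Bases that Characterise the Noncommutative Integral}
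\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lord and Sukochev expressed the noncommutative integral of a positive compact operator $T$ as a generalised limit of the vector states of an eigenbasis of $T$. We determine all orthonormal bases with this property, for every trace on every ideal of compact operators and every $T$ in the ideal. They are exactly the bases in which $T$ is diagonal modulo the null ideal of the trace. The main step is a Johnson--Parrott theorem for arbitrary ideals: an operator commuting with the diagonal operators modulo an ideal is diagonal modulo that ideal. This fails for every non-atomic maximal abelian algebra. We also give necessary and sufficient conditions for the zeta residue formula and for normality of the integral.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable, infinite dimensional, complex Hilbert space, and let $\mu_n(T)$, $n\in\NN$, be the singular values of a compact operator $T$. A Dixmier trace $\Tr_\omega$ is defined on the ideal $\LL$ of operators with $\sum_{n\le N}\mu_n(T)=O(\log N)$. For fixed $0\le T\in\LL$, the functional $A\mapsto\Tr_\omega(AT)$ on $B(H)$ is the integral of A.~Connes' noncommutative geometry \cite{CN}. S.~Lord and F.~Sukochev proved in (\cite{LS}, \S3.1) that, when $\Tr_\omega(T)=1$,
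\begin{equation}\label{eq:LS}
\Tr_\omega(AT)=L_\omega(\ip{h_m}{Ah_m}),\qquad A\in B(H).
\end{equation}
Here $\{h_m\}$ is an orthonormal basis of eigenvectors of $T$ and $L_\omega$ is a generalised limit. Their argument used a zeta residue formula, and so required dilation and power invariance of $\omega$.

N.~Kalton, Lord, D.~Potapov and Sukochev removed the restriction on the trace. By (\cite{KLPS}, Cor 4.6), a formula of the type \eqref{eq:LS} holds for every trace on every ideal of compact operators, provided $T$ is Hermitian and $\{h_m\}$ is an eigenbasis. Further diagonal formulas appear in \cite{LSZ}, \cite{GU} and \cite{HM}. These results also start from an eigenbasis, either of $T$ or of a reference operator, and give sufficient conditions.

We replace the eigenvector hypothesis by a necessary and sufficient condition. Let $\varphi$ be any trace on an ideal $\II$ of compact operators, let $T\in\II$, and let $\{e_m\}$ be any orthonormal basis. Call $X\in\II$ \emph{null} if $\varphi(AX)=0$ for all $A\in B(H)$. Our main result, Theorem \ref{thm:structure}, says that
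\begin{equation}\label{eq:main}
\varphi(AT)=L(\ip{e_m}{Ae_m}),\qquad A\in B(H),
\end{equation}
holds for some linear functional $L$ \emph{if and only if $T$ is the sum of a diagonal operator and a null operator}. Neither positivity nor continuity of $\varphi$ is assumed, and $T$ need not be normal. The diagonal operator can be chosen independently of $\varphi$ and $\II$. For positive singular traces the statement is stable, with absolute constants (Corollary \ref{cor:stable}). Thus the eigenvectors determine the integral and, up to a null perturbation of $T$, no other basis does.

The `if' direction follows from \cite{KLPS}. The `only if' direction is the substance of this paper. Formula \eqref{eq:main} forces $[D,T]$ to be null for every diagonal $D$, and the null operators form an ideal. So we need to know that
\begin{equation}\label{eq:JP}
[D,T]\in\JJ\ \text{ for all diagonal }D\quad\Longrightarrow\quad T\in\{\text{diagonal operators}\}+\JJ
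\end{equation}
for an ideal $\JJ$ about which nothing is given. B.~Johnson and S.~Parrott proved \eqref{eq:JP} for the compact operators \cite{JP}. It is also known for the Schatten ideals \cite{Ho}, \cite{KW}, for the finite rank operators \cite{MPR}, and for classes of quasi-Banach ideals, see \cite{GHXZ} and its references. Those papers treat more general algebras, but use properties of the particular ideal. We prove \eqref{eq:JP} for every ideal (Corollary \ref{cor:JP}), which to our knowledge is new. It follows from an inequality between singular values, Theorem \ref{thm:diag}. Among maximal abelian algebras the result cannot be extended (Example \ref{ex:masa}).

The other two results of \cite{LS} also have exact forms, with more elementary proofs. The residue formula for $\Tr_\omega(AT)$ is known under power invariance of $\omega$, see \cite{LS}, \cite{SZ}, \cite{SUZ13}, while not every Dixmier trace is a residue \cite{SUZ17}. Theorem \ref{thm:res} shows that power invariance, on the sequences which define the trace, is necessary as well as sufficient. For normality of the integral on a von Neumann algebra, (\cite{LS}, \S3.2) gives a sufficient condition and (\cite{LS2}, \S1) asks for a characterisation. Theorem \ref{thm:normal} characterises normality for all Dixmier traces at once, and shows that measurability of the projections already implies it.

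\section{Preliminaries}

\subsection{Preliminaries on Ideals and Traces}

An ideal is a two-sided ideal of $B(H)$, with no topology. For $X\in B(H)$ and $n\ge0$ put
$$
\alpha_n(X):=\mu_{n+1}(X)=\inf\{\|X-F\|:\rank F\le n\}.
$$
We use $\alpha_n(X^*)=\alpha_n(X)$ and
$$
\alpha_{m+n}(X+Y)\le\alpha_m(X)+\alpha_n(Y),\qquad \alpha_{m+n}(XY)\le\alpha_m(X)\alpha_n(Y)
$$
without comment. The operators of rank at most $n$ form a weakly closed set, so $\alpha_n$ is lower semicontinuous on bounded sets for the weak operator topology. A non-zero ideal contains the finite rank operators, and an ideal with a non-compact element is $B(H)$. If $X$ is compact, $X\in\JJ$ and $\mu_n(Y)\le\mu_n(X)$ for all $n$, then $Y\in\JJ$. See \cite{S} for these facts.

Fix an orthonormal basis $\{e_m\}_{m=1}^\infty$. Let $\DD$ be the algebra of bounded diagonal operators, and set $E(A):=\diag(\ip{e_m}{Ae_m})$. For $D\in\DD$, we have $\alpha_n(D)\le t$ exactly when at most $n$ entries of $D$ exceed $t$ in modulus. Let $\Omega\cong\{\pm1\}^\NN$ be the compact group of diagonal operators with entries $\pm1$, and let $\PP$ be its Haar probability measure.

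A trace on an ideal $\II$ is a linear functional $\varphi$ with $\varphi(AX)=\varphi(XA)$ for $X\in\II$, $A\in B(H)$. It is singular if it vanishes on finite rank operators. Its \emph{null ideal} is
$$
\Nul_\varphi:=\{X\in\II:\varphi(AX)=0\text{ for all }A\in B(H)\}.
$$
This is a two-sided ideal, since $\varphi(AXB)=\varphi(BAX)$. If $\varphi$ is positive, then so is the functional $A\mapsto\varphi(A|X|)$, and polar decomposition gives
\begin{equation}\label{eq:norm}
\sup_{\|A\|\le1}|\varphi(AX)|=\varphi(|X|).
\end{equation}
In that case $\Nul_\varphi=\{X\in\II:\varphi(|X|)=0\}$.

\subsection{Preliminaries on Dixmier Traces}

We follow the notation of \cite{LS}. A generalised limit is a state on $\ell^\infty$ vanishing on finite sequences. Put $r_N:=\log(1+N)$, $\gamma_N(T):=r_N^{-1}\sum_{n\le N}\mu_n(T)$ and $(D_2a)_N:=a_{\lceil N/2\rceil}$. Let $DL_2$ be the weak$^*$ compact set of generalised limits $\omega$ with $\omega(D_2\gamma(T))=\omega(\gamma(T))$ for all $0\le T\in\LL$. For $\omega\in DL_2$ the weight $\Tr_\omega(T):=\omega(\gamma(T))$ extends linearly to a positive singular trace on $\LL$. An operator is measurable if its trace is the same for all $\omega\in DL_2$.

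Given $0\le T\in\LL$, choose an orthonormal sequence with $Th_m=\mu_m(T)h_m$. Define normal positive functionals on $B(H)$ by
$$
\psi_N(A):=\frac1{r_N}\sum_{m\le N}\mu_m(T)\ip{h_m}{Ah_m}.
$$

\section{The Main Results}

We begin with the inequality behind \eqref{eq:JP}. The proofs of Theorem \ref{thm:diag}, Proposition \ref{prop:KLPS} and Theorem \ref{thm:res} are in Section \ref{sec:tech}.

\begin{thm}\label{thm:diag}
There is an absolute constant $K\in\NN$ with the following property. For every $T\in B(H)$ there exist $S\in\DD$ and $U\in\Omega$ such that
\begin{equation}\label{eq:diag}
\mu_{Kn}(T-S)\le K\mu_n([U,T])\quad\text{for all sufficiently large }n,
\end{equation}
and such that $T-S$ and $[U,T]$ generate the same ideal.
\end{thm}

\begin{cor}\label{cor:JP}
Let $\JJ$ be any ideal and $T\in B(H)$. Then $[D,T]\in\JJ$ for all $D\in\DD$ if and only if $T\in\DD+\JJ$.
\end{cor}

The corollary is immediate from the theorem. One cannot take $S=E(T)$ in general. If $T$ has rank one and no zero on its diagonal, then $T-E(T)$ has infinite rank while $[U,T]$ has rank at most two.

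\subsection{Structure of the noncommutative integral}

The next statement is (\cite{KLPS}, Cor 4.6), up to polar decomposition. For completeness we give a direct proof in Section \ref{sec:KLPS}.

\begin{prop}\label{prop:KLPS}
Let $\varphi$ be a trace on an ideal $\II$ of compact operators and let $S\in\II\cap\DD$. Then $\varphi(AS)=\varphi(E(A)S)$ for all $A\in B(H)$.
\end{prop}

\begin{thm}\label{thm:structure}
Let $T$ be a compact operator and $\{e_m\}$ an orthonormal basis. Let $S$ and $U$ be given by Theorem \ref{thm:diag}. For every ideal $\II$ of compact operators containing $T$, and every trace $\varphi$ on $\II$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a linear functional $L$ on $\ell^\infty$ with $\varphi(AT)=L(\ip{e_m}{Ae_m})$ for all $A\in B(H)$.
\item[(ii)] $\varphi(UAUT)=\varphi(AT)$ for all $A\in B(H)$.
\item[(iii)] $T-S\in\Nul_\varphi$.
\item[(iv)] $T\in\DD+\Nul_\varphi$.
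\end{enumerate}
In this case $L(a)=\varphi(\diag(a)T)$. It is a generalised limit if $T\ge0$, $\varphi$ is positive and singular, and $\varphi(T)=1$.
\end{thm}

\begin{proof}
The operators $A$ and $UAU$ have the same diagonal, so (i) implies (ii). Condition (ii) says that $UTU-T=[U,T]U$ lies in $\Nul_\varphi$. By Theorem \ref{thm:diag} so does $T-S$, which is (iii). Clearly (iii) implies (iv). If $T-S'\in\Nul_\varphi$ with $S'\in\DD$, then $S'\in\II$ and Proposition \ref{prop:KLPS} gives
$$
\varphi(AT)=\varphi(AS')=\varphi(E(A)S')=\varphi(E(A)T).
$$
This is (i). The formula for $L$ follows by taking $A$ diagonal. Under the last hypotheses it defines a state vanishing on finite sequences.
\end{proof}

\begin{cor}\label{cor:stable}
In Theorem \ref{thm:structure} let $\varphi$ be positive and singular, and put
$$
d:=\inf_L\sup_{\|A\|\le1}\big|\varphi(AT)-L(\ip{e_m}{Ae_m})\big|,
$$
where $L$ ranges over the linear functionals on $\ell^\infty$. Then $d\le\varphi(|T-S|)\le4K^2d$.
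\end{cor}

\begin{proof}
Since $[U,T]\in\II$, we have $S\in\II$. For the first inequality take $L(a)=\varphi(\diag(a)S)$ and use Proposition \ref{prop:KLPS} and \eqref{eq:norm}. For the second put $X=[U,T]$. If $m\ge K$ then $\lfloor m/K\rfloor\ge\lceil m/2K\rceil$, so \eqref{eq:diag} gives
\begin{equation}\label{eq:ampl}
\mu_m(T-S)\le K\mu_m(X^{\oplus2K})\quad\text{for large }m.
\end{equation}
As $\varphi$ is positive and singular, $\varphi(|T-S|)\le2K^2\varphi(|X|)$. By \eqref{eq:norm},
$$
\varphi(|X|)=\sup_{\|A\|\le1}|\varphi(UAUT)-\varphi(AT)|\le2d.\qedhere
$$
\end{proof}

For Dixmier traces the criterion is explicit.

\begin{cor}\label{cor:Dix}
Let $\omega\in DL_2$ and $T\in\LL$. Formula \eqref{eq:main} holds for $\varphi=\Tr_\omega$ and some $L$ if and only if $\Tr_\omega(|T-E(T)|)=0$.
\end{cor}

\begin{proof}
The map $E$ does not increase the sums $\sum_{n\le N}\mu_n$, so it preserves $\LL$ and $\Nul_\varphi$. If $T-S$ is null, then so is $T-E(T)=(T-S)-E(T-S)$. Apply Theorem \ref{thm:structure}.
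\end{proof}

We also record the form of $L$ in an eigenbasis. For the weak trace class it can be found in \cite{LSZ}.

\begin{lemma}\label{lem:psi}
For $0\le T\in\LL$, $\omega\in DL_2$ and $A\in B(H)$, $\Tr_\omega(AT)=\omega(\psi_N(A))$.
\end{lemma}

\begin{proof}
Extend $\{h_m\}$ to a basis and let $E$ refer to this basis. Suppose $0\le A\le1$. The positive operator $E(A)T$ has entries $\mu_m(T)\ip{h_m}{Ah_m}$, so $\psi_N(A)\le\gamma_N(E(A)T)$. By Proposition \ref{prop:KLPS}, $\omega(\psi_N(A))\le\Tr_\omega(AT)$. The same holds for $1-A$. The sum of the two inequalities is an equality, so each is an equality.
\end{proof}

\begin{ex}
Let $Th_m=m^{-1}h_m$ for an orthonormal basis $\{h_m\}$. Cut $\NN$ into consecutive finite intervals $I_j$, and form $\{e_m\}$ by applying the discrete Fourier transform to each $\{h_m\}_{m\in I_j}$. On the $j$th block $E(T)$ is the scalar $t_j$, the mean of $m^{-1}$ over $I_j$.

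If $\max I_j/\min I_j\to1$, then $m^{-1}-t_j=o(m^{-1})$ for $m\in I_j$. So \eqref{eq:main} holds for every Dixmier trace, although no $e_m$ need be an eigenvector. If $I_j=[2^j,2^{j+1})$, then Lemma \ref{lem:psi} gives
$$
\Tr_\omega(|T-E(T)|)=\frac1{\log2}\int_1^2|x^{-1}-\log2|\,dx>0,
$$
and \eqref{eq:main} fails for every Dixmier trace.
\end{ex}

\begin{ex}\label{ex:masa}
Corollary \ref{cor:JP} is false for $L^\infty(\TT)$ acting on $L^2(\TT)$ by multipliers $M_g$. Let $f_m(z)=z^m$, $Tf_m=(1+|m|)^{-1}f_m$ and $\varphi=\Tr_\omega$, so that $\varphi(T)=2$. Since $\|M_gf_m\|=\|g\|_2$, Lemma \ref{lem:psi} gives
$$
|\varphi(A[M_g,T])|=|\varphi(AM_gT)-\varphi(M_gAT)|\le4\|A\|\|g\|_2 .
$$
The left side vanishes for trigonometric polynomials $g$, for which $[M_g,T]$ is trace class. Hence $[M_g,T]\in\Nul_\varphi$ for all $g\in L^\infty(\TT)$. But $T-M_g\in\Nul_\varphi$ would make $M_g$ compact, hence zero, contradicting $\varphi(T)=2$.

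A maximal abelian von Neumann algebra on $H$ which is not atomic has a direct summand unitarily equivalent to this one. So a maximal abelian algebra satisfies Corollary \ref{cor:JP} for all ideals if and only if it is atomic.
\end{ex}

\subsection{Conditions for the residue formula}

For $0\le T\in\LL$ and $\omega\in DL_2$ put
$$
\sigma_T(u):=\sum_{m\le e^u}\mu_m(T),\qquad F_T(a):=\omega\big(r_N^{-1}\sigma_T(ar_N)\big),\quad a>0.
$$
Then $F_T$ is non-decreasing, $F_T(a)/a$ is bounded, and $F_T(1)=\Tr_\omega(T)$.

\begin{dfn}
We say $\omega$ is \emph{power invariant on} $\LL$ if $F_T(a)=a\Tr_\omega(T)$ for all $a>0$ and all $0\le T\in\LL$.
\end{dfn}

This means that $\omega(\gamma_N(T))$ is unchanged when $N$ is replaced by $\lceil N^a\rceil$. Define the residue
$$
Z_\omega(A,T):=\omega\big(r_N^{-1}\Tr(AT^{1+1/r_N})\big).
$$

\begin{thm}\label{thm:res}
For $\omega\in DL_2$ the following are equivalent.
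\begin{enumerate}
\item[(i)] $\omega$ is power invariant on $\LL$.
\item[(ii)] $\Tr_\omega(T)=Z_\omega(1,T)$ for all $0\le T\in\LL$.
\item[(iii)] $\Tr_\omega(AT)=Z_\omega(A,T)$ for all $0\le T\in\LL$ and $A\in B(H)$.
\end{enumerate}
\end{thm}

\subsection{Conditions for normality of the noncommutative integral}

\begin{thm}\label{thm:normal}
Let $0\le T\in\LL$ and let $\MM\subset B(H)$ be a von Neumann algebra.
\begin{enumerate}
\item[(i)] $\Tr_\omega(\cdot\,T)\in\MM_*$ for all $\omega\in DL_2$ if and only if
\begin{equation}\label{eq:ui}
\lim_{k\to\infty}\limsup_{N\to\infty}\psi_N(P_k)=0\quad\text{whenever projections }P_k\in\MM\text{ decrease to }0.
\end{equation}
\item[(ii)] If $PTP$ is measurable for all projections $P\in\MM$, then \eqref{eq:ui} holds. Conversely, if \eqref{eq:ui} holds and $AT$ is measurable for all $A$ in a weakly dense $^*$-subalgebra of $\MM$, then $AT$ is measurable for all $A\in\MM$.
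\end{enumerate}
\end{thm}

The domination hypothesis $\|Ph_m\|\le\|Ph\|$ of \cite{LS} gives $\psi_N(P)\le\gamma_N(T)\|Ph\|^2$, and so is a special case of \eqref{eq:ui}.

\begin{proof}
We first show that, for $A\ge0$, both $\limsup_N\psi_N(A)$ and $\liminf_N\psi_N(A)$ are values of $\Tr_\omega(AT)$. Choose $N_k\ge2^{k^2}$ along which the limit in question is attained. Put $M_k=N_k$ for the upper limit and $M_k=\lfloor2^{-k}N_k\rfloor$ for the lower. Let $\omega$ be a weak$^*$ cluster point of the states $a\mapsto k^{-1}\sum_{j=1}^ka_{2^jM_k}$. It is a generalised limit with $\omega\circ D_2=\omega$, so $\omega\in DL_2$. The sequence $r_N\psi_N(A)$ is non-decreasing, and $r_{2^jM_k}/r_{N_k}\to1$ uniformly in $1\le j\le k$. Hence $\omega(\psi_N(A))$ is at least the upper limit in the first case, and at most the lower limit in the second. Lemma \ref{lem:psi} gives the claim.

(i) As $H$ is separable, a positive functional on $\MM$ is normal exactly when it tends to $0$ on each sequence of projections $P_k\downarrow0$. So \eqref{eq:ui} is sufficient by Lemma \ref{lem:psi}. Conversely, under normality the continuous functions $\omega\mapsto\omega(\psi_N(P_k))$ decrease to $0$ on the compact set $DL_2$. By Dini's theorem their maxima tend to $0$. By the claim this is \eqref{eq:ui}.

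(ii) By the claim, $\psi_N(P)$ converges for every projection $P\in\MM$. Given $P_k\downarrow0$, the finite measures $J\mapsto\psi_N(\sum_{j\in J}(P_j-P_{j+1}))$ on $\NN$ therefore converge on every subset $J$. By Nikod\'ym's convergence theorem (\cite{DS}, \S III.7) the limit is countably additive, which gives \eqref{eq:ui}. For the converse, normal functionals that agree on a weakly dense $^*$-subalgebra are equal.
\end{proof}

\section{Technical Results}\label{sec:tech}

\subsection{Proof of Theorem \ref{thm:diag}}

For $T\in B(H)$ set
$$
\kappa_n=\kappa_n(T):=\sup_{U\in\Omega}\alpha_n(UTU-T).
$$
This is a non-increasing sequence. We find a good diagonal operator for each $n$, then one that serves for all $n$, and finally a single $U$ that detects $\kappa_n$ for all large $n$.

The first step is finite dimensional. Averaging $UTU-T$ over $U$ does not help directly, since the low rank parts may have enormous norm. We average a bounded resolvent instead. It is normalised by a minimisation which is a matrix analogue of the conformal barycentre of Douady and Earle \cite{DE}.

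\begin{lemma}\label{lem:matrix}
Let $T$ be a Hermitian matrix, $n\in\NN$ and $\kappa>0$. Suppose $\alpha_n(UTU-T)\le\kappa$ for all diagonal matrices $U$ with entries $\pm1$. Then there is a real diagonal matrix $S$ with $\alpha_{240n}(T-S)\le20\kappa$.
\end{lemma}

\begin{proof}
By scaling assume $\kappa=1/20$. For real $S=\diag(s_j)$ and $Y=\diag(y_j)$ with all $y_j>0$, put
$$
W:=T-S+i(1+Y),\qquad \Phi(S,Y):=\frac{|\det W|^2}{\det Y}.
$$
With the Hermitian matrix $B:=(1+Y)^{-1/2}(T-S)(1+Y)^{-1/2}$ we have
\begin{equation}\label{eq:W}
W=(1+Y)^{1/2}(B+i)(1+Y)^{1/2},\qquad \Phi=\det(1+B^2)\prod_j\frac{(1+y_j)^2}{y_j}.
\end{equation}
Every factor of $\Phi$ is at least $1$. On a sublevel set of $\Phi$ the $y_j$ therefore stay in a compact subset of $(0,\infty)$, and $B$, hence $S$, is bounded. So $\Phi$ attains its minimum. Fix a minimiser. Differentiating $\log\Phi$ in $s_j$ and in $y_j$ gives
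$$
\operatorname{Re}(W^{-1})_{jj}=0,\qquad 2\operatorname{Re}\big(i(W^{-1})_{jj}\big)=y_j^{-1}.
$$
Thus every diagonal entry of $G:=Y^{1/2}W^{-1}Y^{1/2}$ equals $-i/2$.

By \eqref{eq:W} the matrices $G$, $Y^{1/2}W^{-1}$ and $W^{-1}Y^{1/2}$ are contractions. The resolvent identity gives
$$
UGU-G=U\,Y^{1/2}W^{-1}\,U\,(T-UTU)\,W^{-1}Y^{1/2}.
$$
Hence $\alpha_n(UGU-G)\le1/20$, and also $\|UGU-G\|\le2$. Separating the $n$ largest singular values, $UGU-G$ is the sum of a matrix of trace norm at most $2n$ and a matrix of norm at most $1/20$. Matrices with such a decomposition form a convex set, and the average of $UGU$ over $U$ is the diagonal part $-i/2$ of $G$. So $G+i/2$ has such a decomposition. With $m:=40n$ we obtain
$$
\alpha_m(G+i/2)\le\frac{2n}{m}+\frac1{20}=\frac1{10}.
$$

There is thus a subspace $V$ of codimension at most $m$ on which $\|(G+i/2)v\|\le\|v\|/10$. For $v\in V$ we have $\|Gv\|\ge2\|v\|/5$, and so
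$$
\|(G^{-1}-2i)Gv\|=2\|(G+i/2)v\|\le\tfrac15\|v\|\le\tfrac12\|Gv\|.
$$
The subspace $GV$ has codimension at most $m$. Hence $\alpha_m(G^{-1}-2i)\le1/2$. Now
$$
G^{-1}-2i=Y^{-1/2}(T-S)Y^{-1/2}+i(Y^{-1}-1).
$$
Taking real and imaginary parts,
$$
\alpha_{2m}\big(Y^{-1/2}(T-S)Y^{-1/2}\big)\le\tfrac12,\qquad \alpha_{2m}(Y^{-1}-1)\le\tfrac12 .
$$
By the second inequality at most $2m$ of the $y_j$ exceed $2$, that is, $\alpha_{2m}(Y^{1/2})\le\sqrt2$. Multiplying by $Y^{1/2}$ on both sides in the first gives $\alpha_{6m}(T-S)\le1=20\kappa$.
\end{proof}

From now on put $c:=1920$.

\begin{lemma}\label{lem:onescale}
For $T\in B(H)$ and $n\in\NN$ there is $S_n\in\DD$ with $\alpha_{cn}(T-S_n)\le40\kappa_n$.
\end{lemma}

\begin{proof}
Suppose first $T=T^*$. Let $T_N$ be the compression of $T$ to the span of $e_1,\dots,e_N$. Lemma \ref{lem:matrix} applies to $T_N$ with $\kappa=\kappa_n+1/N$. The diagonal matrix $R_N$ it provides has $\alpha_{240n}(R_N)\le20\kappa+\|T\|$. Replace by zero the at most $240n$ entries exceeding this bound in modulus. The resulting matrices $R_N'$ are uniformly bounded, and
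$$
\alpha_{480n}(T_N-R_N')\le20(\kappa_n+1/N).
$$
Extend them by zero and take a weak cluster point $R\in\DD$. Lower semicontinuity gives $\alpha_{480n}(T-R)\le20\kappa_n$.

In general $\kappa_{2n}(\operatorname{Re}T)$ and $\kappa_{2n}(\operatorname{Im}T)$ are at most $\kappa_n(T)$. Apply the Hermitian case to both parts, with $2n$ in place of $n$, and add.
\end{proof}

\begin{lemma}\label{lem:patch}
For $T\in B(H)$ there is $S\in\DD$ with $\alpha_{5cn}(T-S)\le400\kappa_n$ for every $n\in\{1,2,4,8,\dots\}$.
\end{lemma}

\begin{proof}
Put $n_0=1$. Let $n_{j+1}$ be the least power of two exceeding $n_j$ with $\kappa_{n_{j+1}}\le\kappa_{n_j}/2$, and stop if there is none. By Lemma \ref{lem:onescale},
$$
\alpha_{2cn_{j+1}}(S_{n_{j+1}}-S_{n_j})\le80\kappa_{n_j}.
$$
So $S_{n_{j+1}}-S_{n_j}=F_j+R_j$, where $F_j,R_j\in\DD$, $\rank F_j\le2cn_{j+1}$ and $\|R_j\|\le80\kappa_{n_j}$. The series $S:=S_{n_0}+\sum_jR_j$ converges in norm, and
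$$
T-S=(T-S_{n_j})+\sum_{l<j}F_l-\sum_{l\ge j}R_l .
$$
The first sum has rank at most $4cn_j$, and the second has norm at most $160\kappa_{n_j}$. Thus $\alpha_{5cn_j}(T-S)\le200\kappa_{n_j}$. Given a power of two $n$, take the largest $j$ with $n_j\le n$. Then $\kappa_{n_j}\le2\kappa_n$, and the result follows.
\end{proof}

The next lemma uses Bogolyubov's argument from additive combinatorics, see (\cite{TV}, Ch.~4). Its point here is that a subgroup of $\Omega$ of codimension $n$ is all of $\Omega$ up to perturbations of rank $n$.

\begin{lemma}\label{lem:Bog}
Let $n\in\NN$, $t\ge0$ and $\Gamma:=\{U\in\Omega:\alpha_n(UTU-T)\le t\}$. If $\PP(\Gamma)\ge n^{-1/2}$, then $\kappa_{6n}\le4t$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is closed, by lower semicontinuity. Let $f$ be its indicator function and $\beta:=\PP(\Gamma)$. The Fourier coefficients of $f$ are real, $\hat f(1)=\beta$, and $\sum_\chi\hat f(\chi)^2=\beta$. Let $\Lambda$ be the set of non-trivial characters with $|\hat f(\chi)|>\beta^{3/2}$. Then $|\Lambda|\le\beta^{-2}\le n$.

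Let $\Omega_0$ be the common kernel of the characters in $\Lambda$. The function $f*f*f*f$ is continuous and has an absolutely convergent Fourier series. For $V\in\Omega_0$,
$$
(f*f*f*f)(V)=\sum_\chi\hat f(\chi)^4\chi(V)\ge\beta^4-\beta^3\sum_{\chi\ne1}\hat f(\chi)^2=\beta^5>0 .
$$
So $V$ is a product of four elements of $\Gamma$. The identity
\begin{equation}\label{eq:cocycle}
U_1U_2TU_2U_1-T=U_1(U_2TU_2-T)U_1+(U_1TU_1-T)
\end{equation}
now gives $\alpha_{4n}(VTV-T)\le4t$.

Each character depends on finitely many coordinates. So the $\mathbb F_2$-vector space $\Omega/\Omega_0$, of dimension at most $n$, is spanned by the images of the single sign changes, and has a basis among them. Hence every $U\in\Omega$ equals $VU_0$ with $V\in\Omega_0$ and $\rank(1-U_0)\le n$. Then $U_0TU_0-T$ has rank at most $2n$, and \eqref{eq:cocycle} gives $\alpha_{6n}(UTU-T)\le4t$.
\end{proof}

\subsubsection*{Completion of the proof}

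If $T\in\DD$ take $S=T$ and $U=1$. Otherwise take $S$ from Lemma \ref{lem:patch}. Whenever $\kappa_{6\cdot2^k}>0$, Lemma \ref{lem:Bog} shows that
$$
\PP\{U:\alpha_{2^k}([U,T])\le\kappa_{6\cdot2^k}/5\}<2^{-k/2}.
$$
By the Borel--Cantelli lemma, almost every $U$ satisfies $\kappa_{6\cdot2^k}\le5\alpha_{2^k}([U,T])$ for all large $k$. Since $T$ has a non-zero off-diagonal entry, $[U,T]\ne0$ with probability at least $1/2$. Fix $U$ with both properties.

For large $n$ choose $k$ with $n\le2^k<2n$. Then
$$
\alpha_{80cn}(T-S)\le\alpha_{5c\cdot2^{k+3}}(T-S)\le400\kappa_{2^{k+3}}\le400\kappa_{6\cdot2^k}\le2000\,\alpha_n([U,T]).
$$
This is \eqref{eq:diag} with $K=2\cdot10^5$.

Let $\JJ$ be the ideal generated by $[U,T]$. If $[U,T]$ is not compact, then $\JJ=B(H)$. Otherwise $\JJ$ contains the finite rank operators, and \eqref{eq:ampl}, which used only \eqref{eq:diag}, shows that $T-S\in\JJ$. In the other direction, $[U,T]=[U,T-S]$ lies in the ideal generated by $T-S$. \qed

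\subsection{Proof of Proposition \ref{prop:KLPS}}\label{sec:KLPS}

We use dyadic blocks, as in A.~Pietsch's approach to traces \cite{P}. Write $S=\diag(s_m)$. For $k\in\mathbb Z$ let $q_k$ be the finite rank projection onto the span of the $e_m$ with $4^{-k-1}<|s_m|\le4^{-k}$. Put $R:=\sum_k4^{-k}q_k$. Each of $R$ and $S$ is the product of the other with an element of $\DD$. So $R\in\II$, and it suffices to prove $\varphi(AR)=0$ when $A=A^*$ and $E(A)=0$.

If $B\ge0$ and $X=B^{1/2}R^{1/2}=V|X|$, then $R^{1/2}BR^{1/2}=V^*B^{1/2}RB^{1/2}V$. This operator lies in $\II$ and has trace $\varphi(VV^*XX^*)=\varphi(XX^*)=\varphi(BR)$. By linearity, $\varphi(AR)=\varphi(R^{1/2}AR^{1/2})$.

Put $A_d:=\sum_kq_{k+d}Aq_k$, so that $\|A_d\|\le\|A\|$, and $C:=\sum_{d\ne0}(2^d-2^{-d})^{-1}A_d$. Comparing blocks,
$$
R^{1/2}AR^{1/2}=A_0R+[C,R].
$$
Hence $\varphi(AR)=\varphi(A_0R)$.

Each $q_kAq_k$ is a Hermitian matrix of trace zero. Order its eigenvalues so that their partial sums have modulus at most $\|A\|$. In the corresponding eigenbasis let $Y_k$ be the diagonal matrix of partial sums and $V_k$ the cyclic shift. Then $q_kAq_k=Y_k-V_kY_kV_k^*$. The direct sums $Y$ and $V$, extended by the identity on $\ker R$, are bounded and commute with $R$, and $V$ is unitary. So $A_0R=YR-V(YR)V^*$, and $\varphi(A_0R)=0$. \qed

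\subsection{Proof of Theorem \ref{thm:res}}

Let $0\le T\in\LL$ and $0\le A\le1$. Write $\mu_m=\mu_m(T)$ and $x_m:=\mu_m\ip{h_m}{Ah_m}$, and put
$$
\sigma_{A,T}(u):=\sum_{m\le e^u}x_m,\qquad F_{A,T}(a):=\omega\big(r_N^{-1}\sigma_{A,T}(ar_N)\big).
$$
By Lemma \ref{lem:psi}, $F_{A,T}(1)=\Tr_\omega(AT)$.

\begin{lemma}\label{lem:Laplace}
$Z_\omega(A,T)=\int_0^\infty F_{A,T}(a)e^{-a}\,da$.
\end{lemma}

\begin{proof}
We have $\Tr(AT^{1+1/r})=\sum_mx_m\mu_m^{1/r}$. Also
\begin{equation}\label{eq:Abel}
\frac1r\sum_mx_mm^{-1/r}=\int_0^\infty r^{-1}\sigma_{A,T}(ar)e^{-a}\,da,
\end{equation}
which is bounded for $r\ge\log2$ because $\sigma_{A,T}(u)=O(1+u)$.

Fix $0<\varepsilon<1/4$. Since $m\mu_m=O(\log m)$, only finitely many $m$ have $\mu_m>m^{-1+\varepsilon}$. These indices, and those with $\mu_m<m^{-1-\varepsilon}$, contribute $O(1/r)$ both to $r^{-1}\Tr(AT^{1+1/r})$ and to \eqref{eq:Abel}. For the other indices, with $t=r^{-1}\log m$,
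$$
|\mu_m^{1/r}-m^{-1/r}|\le2\varepsilon te^{-3t/4}\le8\varepsilon m^{-1/(2r)} .
$$
By \eqref{eq:Abel} at $2r$, they contribute $O(\varepsilon)$ to the difference. So $r^{-1}\Tr(AT^{1+1/r})$ and \eqref{eq:Abel} differ by $o(1)$ as $r\to\infty$.

The functions $a\mapsto r_N^{-1}\sigma_{A,T}(ar_N)$ are non-decreasing and are $O(1+a)$ uniformly in $N$. The integral in \eqref{eq:Abel} is therefore approximated by finite Riemann sums uniformly in $N$, and $\omega$ commutes with it.
\end{proof}

That (i) implies (ii) is immediate from Lemma \ref{lem:Laplace}.

Assume (ii), and let $E$ refer to a basis extending $\{h_m\}$. Since $F_{A,T}\le F_{E(A)T}$, Lemma \ref{lem:Laplace} and Proposition \ref{prop:KLPS} give
$$
Z_\omega(A,T)\le Z_\omega(1,E(A)T)=\Tr_\omega(AT).
$$
The same holds for $1-A$, and the sum of the two inequalities is the equality (ii). So both are equalities, and (iii) follows by linearity.

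Assume (iii). Fix $0\le T\in\LL$ and $b>0$. With $\ell=\log2$ put
$$
y_k:=\sigma_T(b(k+1)\ell)-\sigma_T(bk\ell)\ge0,\qquad k\ge0,
$$
so that $\sum_{k<J}y_k=O(J)$. For $2^k\le m<2^{k+1}$ put $w_m:=2^{-k}y_k$ and $z_m:=\sum_{j\ge k}2^{-j}y_j$. Then $0\le w_m\le z_m$, the sequence $z$ is non-increasing, and
$$
\sum_{m<2^J}z_m\le2\sum_{j<J}y_j+\sum_{j\ge J}2^{J-j}y_j=O(J).
$$
Thus $T':=\diag(z_m)\in\LL$. Let $A:=\diag(w_m/z_m)$, where $0/0=0$. By construction
$$
\sigma_T(b(u-\ell))-\mu_1(T)\le\sigma_{A,T'}(u)\le\sigma_T(b(u+\ell)).
$$
Hence $F_T(ab-)\le F_{A,T'}(a)\le F_T(ab+)$ for all $a>0$, where the signs denote one-sided limits. The two bounds agree for almost every $a$. By (iii) and Lemma \ref{lem:Laplace}, applied to $A$ and $T'$,
$$
F_T(b-)\le\int_0^\infty F_T(ab)e^{-a}\,da\le F_T(b+).
$$
The integral is continuous in $b$ and equals the monotone function $F_T$ at its points of continuity. It therefore equals $F_T$ everywhere. So $g(b):=F_T(b)/b$ is bounded and continuous, and
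$$
g(b)=\int_0^\infty g(ab)\,ae^{-a}\,da,\qquad b>0 .
$$
The Choquet--Deny theorem \cite{CD} states that a bounded continuous function on a locally compact abelian group, fixed under convolution by a probability measure of full support, is constant. Applied to the multiplicative group $(0,\infty)$ it gives $g\equiv g(1)=\Tr_\omega(T)$, which is (i). \qed

\end{document}
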